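# A short proof of Fritz's Vergleichsstellensätze

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritz's catalytic and asymptotic Vergleichsstellensätze compare elements of a preordered semiring by means of real homomorphisms, tropical homomorphisms and derivations, without assuming $1\ge 0$. We give a short, self-contained proof of both theorems at full strength. We lift the preorder to a field of rational functions and extend a cone of strict inequalities to a total order. The standard part of a single element then determines which kind of homomorphism or derivation this order produces.

## 1. Introduction

### Definitions

Semirings are commutative, with $0\cdot s=0$. A *preordered semiring* $S$ carries a preorder $\le$ that is *compatible*, meaning that $s\le t$ implies $s+c\le t+c$ and $sc\le tc$. The equivalence relation generated by $\le$ is a congruence, written $\sim$. We write $S\otimes\mathbb Z$ for the ring of formal differences, and $\operatorname{Frac}$ for localization at all nonzero elements. The following terms are those of [F2].

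- $S$ is a *zerosumfree semidomain* if $S^*=S\setminus\{0\}$ contains $1$ and is closed under sums and products.
- A *power universal pair* consists of $u_-\le u_+$ in $S^*$ such that, whenever $s\le t$ in $S^*$, we have $tu_-^k\le su_+^k$ for some $k$. An element $u$ is *power universal* if $(1,u)$ is such a pair.
- A semiring has *quasi-complements* if for every $s$ there are $t$ and $n\in\mathbb N$ with $s+t=n$. It has *quasi-inverses* if for every $s\neq0$ there are $t$ and an integer $n\ge1$ with $st=n$.
- A *semialgebra* is a semiring $S$ with a homomorphism $\mathbb R_+\to S$.
- A homomorphism is *degenerate* if it is constant on $\sim$-classes.
- For a real-valued homomorphism $\phi$, a *$\phi$-derivation* is an additive real-valued map $D$ with $D(st)=\phi(s)D(t)+D(s)\phi(t)$.

Let $\mathbb{TR}_+=([0,\infty),\max,\cdot)$. Throughout, $\mathbb K$ is one of $\mathbb R_+,\ \mathbb R_+^{\rm op},\ \mathbb{TR}_+,\ \mathbb{TR}_+^{\rm op}$, where "op" reverses the order.

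Given a power universal pair, a **test** is a map of one of two kinds:

1. a monotone homomorphism $\phi:S\to\mathbb K$ with trivial kernel and $\phi(u_-)\ne\phi(u_+)$;
2. a monotone $\phi$-derivation $D:S\to\mathbb R$ with $D(u_+)=D(u_-)+1$, where $\phi:S\to\mathbb R_+$ is a degenerate homomorphism with trivial kernel.

For a test $\tau$, an inequality such as $\tau(x)<\tau(y)$ is read in the order of its target.

### The theorems

**Theorem A.** *Let $S$ be a zerosumfree preordered semidomain with a power universal pair $u_-,u_+$. Suppose that $S/{\sim}$ has quasi-complements and quasi-inverses, and that $\operatorname{Frac}(S/{\sim})\otimes\mathbb Z$ is a finite product of fields. Let $x\sim y$ be nonzero.*

*Then $\tau(x)<\tau(y)$ for every test $\tau$ if and only if there are $a\in S^*$ and $m\ge1$ with*
$$ax\le ay\qquad\text{and}\qquad au_+x^m\le au_-y^m. \tag{1}$$
*If $S$ is a semialgebra, then among the derivations only the $\mathbb R_+$-linear ones need be tested.*

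Tests of the first kind are nondegenerate. So Theorem A contains Fritz's catalytic Vergleichsstellensatz [F2, Theorem 7.1], whose conclusion is the first inequality in (1). The next statement is his asymptotic Vergleichsstellensatz [F2, Theorem 8.6].

**Theorem B.** *Let $S$ be a preordered semiring with a power universal element $u$. Let $\|\cdot\|:S\to\mathbb R_{>0}^d\cup\{0\}$ be a surjective homomorphism with trivial kernel such that*
$$s\le t\ \Longrightarrow\ \|s\|=\|t\|\ \Longrightarrow\ s\sim t.$$
*(For $d=0$ the target is the Boolean semifield.) For nonzero $x,y$ with $\|x\|=\|y\|$, the following are equivalent.*

- *(a) $\phi(x)\le\phi(y)$ in $\mathbb K$ for every nondegenerate monotone homomorphism $\phi:S\to\mathbb K$ with trivial kernel, and $D(x)\le D(y)$ for every $i\le d$ and every monotone $\|\cdot\|_i$-derivation $D$ with $D(u)=1$.*
- *(b) For every $\varepsilon>0$ we have $x^n\le u^{\lfloor\varepsilon n\rfloor}y^n$ for all large $n$.*

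*If all inequalities in (a) are strict, then the following also hold.*

- *(c) There is $k$ with $u^kx^n\le u^ky^n$ for all large $n$.*
- *(d) If $y$ is power universal, then $x^n\le y^n$ for all large $n$.*
- *(e) There is $k$ such that, for all large $n$, the nonzero element $a=u^k\sum_{j=0}^nx^jy^{n-j}$ satisfies $ax\le ay$.*

*If $S$ is a semialgebra, all of this holds with only $\mathbb R_+$-linear derivations in (a).*

### Previous work

The subject begins with Strassen's theorem on asymptotic spectra [S]. Vrana [V1] and Fritz [F1] weakened its boundedness assumption while keeping $1\ge0$. Fritz removed the assumption $1\ge 0$ in [F2]. To my knowledge, his is the only previous proof of the two theorems, and recent accounts such as [V2] and [Ve] quote the result from [F2].

That proof starts from the total extension theorem and the embedding theorem for preordered semifields in [F1]. It then develops:

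- a series of polynomial inequalities [F2, §4];
- a classification of multiplicatively Archimedean fully preordered semifields into five types, with estimates depending on the type [F2, §5];
- an auxiliary "ambient" preorder and two further embedding theorems [F2, §6];
- for Theorem B, a compact Hausdorff topology on the test spectrum [F2, §8].

### What is new

The contribution is a proof that uses none of these results. Apart from Zorn's lemma, it needs only elementary algebra.

The main obstacle in a semiring is that $x+c\le y+c$ need not imply $x\le y$, so passing to differences destroys the tropical information. We avoid this in two moves. First we pull the preorder back to subtraction-free rational functions, which lie in a field. Then we take differences only of inequalities that are strict in a multiplicative sense. These differences form a cone that avoids $0$, and the cone extends to a total order. With $u=u_+/u_-$, the five kinds of tests are the five possibilities for the standard part of $u$ in this order:

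| standard part of $u$ | $0$ | in $(0,1)$ | $1$ | in $(1,\infty)$ | $\infty$ |
|---|---|---|---|---|---|
| test | $\mathbb{TR}_+^{\rm op}$ | $\mathbb R_+^{\rm op}$ | derivation | $\mathbb R_+$ | $\mathbb{TR}_+$ |

One estimate, (5) below, handles all cases. The proof also gives the second inequality in (1), which is not stated in this generality in [F2]. That inequality replaces the compactness argument in Theorem B.

Several ingredients are borrowed. Taking a maximal cone and then standard parts is the classical route to the Kadison–Dubois representation theorem; see [BS] and [M, Chapter 5]. The rule $L(rz)=\phi(r)L(z)$ for functionals on an ideal, and the associated dichotomy between homomorphisms and derivative-like functionals, appear in [BSS]. Passing to fractions, adjoining a relation, and obtaining derivations by splitting a square-zero extension all occur in [F1, F2]. Our total order plays the role of Fritz's ambient preorder. The catalyst in (e) goes back to [DFLY].

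## 2. Preliminaries

**Growth.** Suppose $s,t\in S^*$ are joined by a chain in $S^*$ whose consecutive terms are comparable. Then
$$tu_-^k\le su_+^k\quad\text{for all large }k. \tag{2}$$
Indeed, (2) is a transitive relation between $s$ and $t$, and it holds both when $s\le t$ and when $t\le s$.

**Extending derivations.** The hypothesis on products of fields enters only through the following standard fact.

**Lemma 1.** *Let $R$ be a commutative $\mathbb Q$-algebra and $I$ an ideal such that $R/I$ is a finite product of fields. Let $\phi:R\to\mathbb R$ be a ring homomorphism vanishing on $I$. Let $L:I\to\mathbb R$ be additive, with $L(rz)=\phi(r)L(z)$ for $r\in R$ and $z\in I$. Then $L$ extends to a $\phi$-derivation of $R$.*

*Proof.* The prime ideal $\mathfrak m=\ker\phi$ is the kernel of the projection onto one factor of $R/I$. Let $e\in R$ lift the identity of that factor, so that $\phi(e)=1$ and $e\mathfrak m\subseteq I$. Then $z\mapsto L(ez)$ extends $L$ to $\mathfrak m$ and obeys the same rule. It therefore vanishes on $\mathfrak m^2$. We regard it as a map $L$ on the maximal ideal $\mathfrak n=\mathfrak m/\mathfrak m^2$ of the local ring $A=R/\mathfrak m^2$.

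We claim that $A=F\oplus\mathfrak n$ for a subfield $F$. This is the easiest case of Cohen's theorem on coefficient fields, and we recall the argument. Let $F$ be a maximal subfield of $A$, and let $t\in A$. Some irreducible $f\in F[Z]$ has $f(t)\in\mathfrak n$, since otherwise $F(t)$ would be a larger subfield. As the characteristic is zero, $f'(t)$ is a unit. Since $\mathfrak n^2=0$, the element $t'=t-f(t)/f'(t)$ is a root of $f$. So $F[t']$ is a field, whence $t'\in F$ and $t\in F+\mathfrak n$.

Put $D(c+z)=L(z)$ for $c\in F$ and $z\in\mathfrak n$. The Leibniz rule follows from $(c+z)(c'+z')=cc'+(cz'+c'z)$. Compose with $R\to A$. ∎

## 3. The theorem inside a field

In this section $E$ is a field, and $K$ is a subgroup of $E^\times$ that is closed under addition. In particular $\mathbb Q_{>0}\subseteq K$. Let $\le$ be a compatible preorder on $K$, and let $u\ge1$ be power universal: $a\le b$ implies $b\le u^ka$ for some $k$. Put
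$$G=\{g\in K:g\sim1\},\qquad R=K-K,\qquad I=\{b-a: a,b\in K,\ a\sim b\}.$$
Then $G$ is a group, $R$ is a $\mathbb Q$-subalgebra of $E$, and $I$ is an ideal of $R$. As in (2), every $g\in G$ satisfies $u^{-k}\le g\le u^k$ for all large $k$. We assume:

- **(Q)** For every $a\in K$ there are $b\in K$ and $r\in\mathbb Q_{>0}$ with $a+b\sim r$.
- **(F)** $R/I$ is a finite product of fields, possibly the zero ring.

Tests of $K$ are defined as before, for the pair $(1,u)$, with homomorphisms taking values in $(0,\infty)$.

**Proposition 2.** *If $u\not\le1$, then $K$ has a test.*

*Proof.* **Step 1: a cone.** For $a,b\in K$, write $a\prec b$ if $a\le b$ and $ua^n\le b^n$ for some $n\ge1$. The latter inequality then holds for all larger $n$ too. The relation $\prec$ is preserved by multiplication by elements of $K$. We have $1\prec u$, and $a\prec a$ never holds, because $u\not\le 1$. Moreover,
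$$a\prec b,\quad a'\prec b'\quad\Longrightarrow\quad a+a'\prec b+b'.$$
To see this, choose $n$ that works for both pairs. Every term in the binomial expansion of $(a+a')^{2n}$ contains $a^n$ or $a'^{\,n}$. Comparing term by term gives $u(a+a')^{2n}\le(b+b')^{2n}$.

Hence the subset
$$C_0=\Big\{\frac{b-a}{u-1}:a\prec b\Big\}$$
of $E$ is closed under addition and under multiplication by $K$, contains $1$, and does not contain $0$.

**Step 2: a total order.** By Zorn's lemma, choose $C\supseteq C_0$ maximal with these four properties. If $z\ne0$ and $-z\notin C$, then $C\cup Kz\cup(C+Kz)$ has the same properties, because $c+az=0$ would give $-z=c/a\in C$. So $z\in C$. Therefore
$$z\sqsubset z'\ :\Longleftrightarrow\ z'-z\in C$$
is a total order on the additive group of $E$. It is preserved by multiplication by $K$. All elements of $K$ are positive, so on $\mathbb Q$ it is the usual order. It need not be a field ordering.

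We may assume that $u\sqsubset1$. Indeed, replacing $(\le,u)$ by $(\ge,u^{-1})$ preserves the hypotheses and reverses $\prec$. It leaves $C_0$ unchanged, since $u^{-1}-1=-(u-1)/u$. A test for the new preorder gives one for the old, by reversing the order of $\mathbb K$ or changing the sign of $D$.

Call $z\in E$ *finite* if $-n\sqsubset z\sqsubset n$ for some integer $n$. For such $z$ put
$$\operatorname{st}z=\sup\{r\in\mathbb Q:r\sqsubset z\}.$$
This is an order-preserving $\mathbb Q$-linear map on the space of finite elements. If $a\in K$ and $z\in E$ are finite, then $az$ is finite and
$$\operatorname{st}(az)=\operatorname{st}a\cdot\operatorname{st}z. \tag{3}$$
This is because rational bounds $r\sqsubset z\sqsubset r'$ give $ra\sqsubset az\sqsubset r'a$. Set $\lambda=\operatorname{st}u\in[0,1]$.

**Step 3: the estimate.** Write $\delta(g)=(g-1)/(u-1)$. Suppose $u\le g$. Then $1\prec g\prec u^k$ for large $k$, so the definition of $C_0$ gives
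$$0\sqsubset\delta(g)\sqsubset\delta(u^k)=1+u+\dots+u^{k-1}\sqsubseteq k. \tag{4}$$
Thus $\delta(g)$ is finite. By (3), so is $g=1+u\delta(g)-\delta(g)$, and
$$\operatorname{st}g=1-(1-\lambda)\operatorname{st}\delta(g)\le1\qquad\text{whenever }u\le g. \tag{5}$$

Now let $a\in K$ be arbitrary. By (Q), $a+b=rg$ with $b\in K$, $r\in\mathbb Q_{>0}$ and $g\in G$. Choose $k$ with $u\le u^kg$. Then $u^kg\sqsubset2$ by (5), so
$$a\sqsubset rg\sqsubset 2r\,u^{-k}. \tag{6}$$

To check monotonicity we use one observation.

> **(M)** If a group homomorphism $\ell:G\to(\mathbb R,+)$ is nonnegative at all $g\ge u$, then it is nonnegative at all $g\ge1$.

Indeed, for $g\ge1$ we have $\ell(u)+n\ell(g)=\ell(ug^n)\ge0$ for every $n$.

**Step 4: reading off a test.**

*Case $\lambda=0$.* Here $w=u^{-1}$ satisfies $n\sqsubset w$ for every integer $n$. By (6), applied to $a$ and $a^{-1}$, every $a\in K$ lies between two integer powers of $w$ in the order $\sqsubset$. Let $[a]$ be the largest integer $j$ with $w^j\sqsubseteq a$. Then $[a]+[b]\le[ab]\le[a]+[b]+1$. So, as in Hölder's theorem,
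$$v(a)=\lim_{n\to\infty}[a^n]/n$$
exists and defines a $\sqsubseteq$-monotone group homomorphism $K\to(\mathbb R,+)$ with $v(u)=-1$.

We have $v(2)=0$, since $1\sqsubset2^n\sqsubset w$ for all $n\ge1$. If $b\sqsubseteq a$, then $a\sqsubset a+b\sqsubseteq2a$. Hence $v(a+b)=\max(v(a),v(b))$ for all $a,b\in K$.

For $g\ge u$, (5) gives $g\sqsubset2$, so $v(g)\le0$. By (M), $v(g)\le0$ for all $g\ge1$. Thus $\exp\circ\, v$ is a test with values in $\mathbb{TR}_+^{\rm op}$.

*Case $\lambda>0$.* Now $u^{-1}$ is finite. By (6), all elements of $K$ are finite, and hence so are all elements of $R$. By (3), $\phi=\operatorname{st}|_R$ is a ring homomorphism. It is positive on $K$, since $K$ is a group on which $\phi$ is nonnegative. By (5), and (M) applied to $-\log\phi$, we have $\phi(g)\le1$ for all $g\ge1$. If $\lambda<1$, then $\phi|_K$ is a test with values in $\mathbb R_+^{\rm op}$.

Suppose finally that $\lambda=1$. The bounds $u^{-k}\le g\le u^k$ then give $\phi=1$ on $G$. So $\phi|_K$ is degenerate and $\phi(I)=0$. Consider the identity
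$$\delta(gh)=\delta(g)+g\,\delta(h).$$
Taking $h=u^k$ with $k$ large and using (4), we see that $\delta(g)$ is finite for every $g\in G$. The identity then shows that $\operatorname{st}\circ\,\delta:G\to(\mathbb R,+)$ is a homomorphism. By (4) and (M), it is nonnegative at all $g\ge1$.

For $a\sim b$, the element $(b-a)/(u-1)=a\,\delta(b/a)$ is finite. So we may define an additive map
$$L:I\to\mathbb R,\qquad L(z)=\operatorname{st}\frac z{u-1}.$$
It satisfies $L(u-1)=1$, and $L(b-a)\ge0$ whenever $a\le b$. By (3), $L(rz)=\phi(r)L(z)$ for $r\in R$. Lemma 1 extends $L$ to a $\phi$-derivation $D$ of $R$. Then $D|_K$ is monotone and $D(u)=D(1)+1$, so it is a test. ∎

**Proposition 3.** *Let $x\sim y$ in $K$, and suppose that $\tau(x)<\tau(y)$ for every test $\tau$ of $K$. Then $x\le y$, and $ux^m\le y^m$ for some $m\ge1$.*

*Proof.* We adjoin the relation $y\le x$. Put $h=x/y\in G$ and
$$W=\Big\{\sum_{i=0}^np_ih^i:\ n\ge0,\ p_i\in K\cup\{0\},\ \sum_ip_i=1\Big\}\subseteq G.$$
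This set contains $1$ and $h$, and it is closed under products. If $w\in W$ and $a,c\in K$, then $(aw+c)/(a+c)\in W$. Therefore
$$a\le'b\ :\Longleftrightarrow\ aw\le b\ \text{ for some }w\in W$$
is a compatible preorder that extends $\le$ and satisfies $y\le'x$.

Since $a\le' b$ implies $a\sim b$, the two preorders generate the same equivalence relation. So $u$ remains power universal, and (Q) and (F) still hold. A test for $\le'$ would be a test for $\le$ with $\tau(y)\le\tau(x)$, so there is none. Proposition 2 gives $u\le'1$. That is, $uw\le1$ for some $w\in W$.

Choose $k$ with $h\le u^k$, so that $hw^k\le1$. Write $w^k=\sum_ip_ih^i$ as in the definition of $W$, and put $B=\sum_{i\ge1}p_i(h+\dots+h^i)\in K\cup\{0\}$. Then
$$h(1+B)=hw^k+B\le1+B,$$
so $h\le1$. Consequently $h^m\le w$ for large $m$, and $uh^m\le uw\le1$. ∎

## 4. Proof of Theorem A

**The easy direction.** To a test $\tau$ attach a function $\ell_\tau:S^*\to\mathbb R$, as follows:

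- $\ell_\tau=\log\phi$ for a homomorphism into $\mathbb R_+$ or $\mathbb{TR}_+$;
- $\ell_\tau=-\log\phi$ for a homomorphism into one of their opposites;
- $\ell_\tau=D/\phi$ for a $\phi$-derivation $D$.

This function is monotone, turns products into sums, and satisfies $\ell_\tau(u_-)<\ell_\tau(u_+)$. It orders any two $\sim$-equivalent elements exactly as $\tau$ does. Applying it to the second inequality in (1) gives $\tau(x)<\tau(y)$.

For the converse, we transfer the problem to the setting of Section 3.

**Lifting to a field.** Let $E=\mathbb Q(X_s:s\in S^*)$, with one indeterminate for each nonzero element of $S$. Let $T\subset E$ be the set of nonzero polynomials with coefficients in $\mathbb N$. Substituting $s$ for $X_s$ gives a surjection $T\to S^*$, $p\mapsto\bar p$, which preserves sums and products. Put
$$K=\{p/q:p,q\in T\},\qquad u=X_{u_+}/X_{u_-}.$$
For $a,b\in K$ define
$$a\le b\ :\Longleftrightarrow\ \text{there is }t\in T\text{ with }ta,tb\in T\text{ and }\overline{ta}\le\overline{tb}.$$
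If $t$ is a witness, so is $tt'$ for every $t'\in T$. Taking common multiples shows that this is a compatible preorder. For $p,q\in T$, the inequality $\bar p\le\bar q$ implies $p\le q$. In particular $u\ge1$. Also $u$ is power universal, since $\overline{tb}\,u_-^k\le\overline{ta}\,u_+^k$ gives $b\le u^ka$.

**Checking (Q), (F) and $X_x\sim X_y$.** Call $0\in S$ *isolated* if no nonzero element is comparable with it.

Suppose first that some $c\ne0$ is comparable with $0$. For all $p,q\in T$, both $c\bar p$ and $c\bar q$ are then comparable with $c(\bar p+\bar q)$, so $p\sim q$. Hence all elements of $K$ are equivalent, $I=R$, and the three assertions are trivial.

Now suppose that $0$ is isolated. Then $\bar p\sim\bar q$ implies $p\sim q$, and in particular $X_x\sim X_y$.

For (Q), let $p/q\in K$. Quasi-inverses give $s\in S^*$ and $n\ge1$ with $\bar qs\sim n$. Quasi-complements give $t\in S$ and $n'\in\mathbb N$ with $\bar ps+t\sim n'$. After adding $1$ to both sides, we may assume $t\ne0$ and $n'\ge1$. Then
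$$\frac pq+\frac{X_t}n\sim\frac{pX_s+X_t}n\sim\frac{n'}n .$$

For (F), consider homomorphisms $f$ from $S$ to commutative rings that are constant on $\sim$-classes and send $S^*$ to units. The ring $\operatorname{Frac}(S/{\sim})\otimes\mathbb Z$ is the universal target of such maps. The map $S\to R/I$ given by $s\mapsto X_s+I$ and $0\mapsto0$ is one of them. Given any such $f$, the assignment $X_s\mapsto f(s)$ extends uniquely to the ring $R=T^{-1}\mathbb Z[X_s:s\in S^*]$. The extension takes equal values at $a,b\in K$ whenever $a\le b$, so it kills $I$. Thus $R/I$ has the same universal property, and
$$R/I\cong\operatorname{Frac}(S/{\sim})\otimes\mathbb Z .$$

**Tests descend to $S$.** Let $\tau$ be a test of $K$. If $\bar p=\bar q$, then $p\le q\le p$, so $\tau(p)=\tau(q)$. The same applies to the homomorphism $\phi$ underlying a derivation. Hence $\bar p\mapsto\tau(p)$ and $0\mapsto0$ define a homomorphism or derivation on $S$ that is monotone on $S^*$. A homomorphism obtained in this way has trivial kernel and $\phi(u_-)\ne\phi(u_+)$. A derivation has $D(u_+)-D(u_-)=\phi(u_-)>0$, and we divide it by this constant. If $0$ is isolated, the result is a test of $S$.

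If $0$ is not isolated, then $1\sim2$ in $K$. So $K$ has no degenerate homomorphism to $\mathbb R_+$, and $\tau=\phi$ is of the first kind. Suppose that $\phi$ violates a relation $0\le c$ or $c\le0$. In either case, comparing $cs$ with $cs+ct$ gives
$$\phi(cs)\ge\phi(cs+ct)\ge\phi(ct)$$
in the usual order of $\mathbb R$, for all $s,t\in S^*$. Then $\phi$ is constant on $S^*$, contradicting $\phi(u_-)\ne\phi(u_+)$. So again we obtain a test of $S$.

**Conclusion.** The hypothesis now gives $\tau(X_x)<\tau(X_y)$ for every test of $K$. By Proposition 3,
$$X_x\le X_y\qquad\text{and}\qquad X_{u_+}X_x^m\le X_{u_-}X_y^m$$
for some $m\ge1$. If $t\in T$ is a common witness, then $a=\bar t$ satisfies (1).

**Semialgebras.** Let $\iota:\mathbb R_+\to S$ be the structure map, and let the $\phi$-derivation $D$ be a test. The identity is the only semiring endomorphism of $\mathbb R_+$, so $\phi\circ\iota=\mathrm{id}$. Hence $D\circ\iota\circ\phi$ is a $\phi$-derivation, and it is constant on $\sim$-classes. Therefore
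$$D'=D-D\circ\iota\circ\phi$$
is a test with $D'(t)-D'(s)=D(t)-D(s)$ whenever $s\sim t$. It vanishes on $\iota(\mathbb R_+)$, so it is $\mathbb R_+$-linear by the Leibniz rule. Thus the inequalities for linear derivations, strict or not, imply those for all derivations. ∎

## 5. Proof of Theorem B

The hypotheses imply that $S$ is a zerosumfree semidomain, that $0$ is isolated, and that $S/{\sim}\cong\mathbb R_{>0}^d\cup\{0\}$. This is a semifield with quasi-complements, and its ring of differences is $\mathbb R^d$. So Theorem A applies with the pair $(1,u)$.

The maps in (a) are exactly the tests. Indeed, by power universality, a monotone homomorphism with trivial kernel is nondegenerate if and only if $\phi(u)\ne1$. A degenerate homomorphism $S\to\mathbb R_+$ induces a ring homomorphism $\mathbb R^d\to\mathbb R$. That must be a coordinate projection, so the homomorphism is some $\|\cdot\|_i$. The last paragraph of Section 4 therefore settles the assertion about semialgebras.

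In (1) we may replace $a$ by any nonzero multiple. By surjectivity we can arrange $\|a\|=1$, so that $a\sim1$. After multiplying further by a power of $u$, (2) lets us assume
$$1\le a\le u^k\quad\text{for some }k. \tag{7}$$
For fixed $a$, the relation $as\le at$ between $s$ and $t$ is a compatible preorder. Inequalities of this form can therefore be multiplied together while keeping a single factor $a$.

**(b) ⇒ (a).** Apply $\ell_\tau$ and divide by $n$. This gives $\ell_\tau(x)\le\varepsilon\ell_\tau(u)+\ell_\tau(y)$ for every $\varepsilon>0$.

**(a) ⇒ (b).** Fix an integer $q>1/\varepsilon$. Since $\ell_\tau(x^q)<\ell_\tau(uy^q)$ for every test, Theorem A gives $a$ as in (7) with $ax^q\le auy^q$. Enlarge $k$ so that also $x\le u^ky$. For $n=qj+r$ with $0\le r<q$,
$$x^n\le ax^{qj}x^r\le au^jy^{qj}\,u^{kr}y^r\le u^{j+kq}y^n .$$
For large $n$ we have $j+kq\le\lfloor\varepsilon n\rfloor$, which proves (b).

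Now assume that the inequalities in (a) are strict. Take $a,m,k$ as in (1) and (7). Multiplying copies of the two inequalities in (1) gives
$$au^lx^n\le ay^n\qquad\text{whenever }n\ge lm. \tag{8}$$

**(c).** For $n\ge km$,
$$u^kx^n\le au^kx^n\le ay^n\le u^ky^n.$$

**(d).** Since $y$ is power universal, $a\le y^j$ for some $j$. Since $x\sim y\sim1$, we have $x^j\le u^l$ for some $l$. For $n\ge j+lm$, (8) gives
$$x^n\le au^lx^{n-j}\le ay^{n-j}\le y^n.$$

**(e).** Put $P=\sum_{j=0}^nx^jy^{n-j}$ and $P'=\sum_{j=1}^nx^jy^{n+1-j}$. By (c), for large $n$,
$$u^kPx=u^kP'+u^kx^{n+1}\le u^kP'+u^ky^{n+1}=u^kPy.\qquad∎$$

**Remark.** A version of (c) holds under the hypotheses of Theorem A whenever $0$ is isolated. Suppose that (1) holds. Using a quasi-inverse, arrange $a\sim N$ for an integer $N\ge1$. By (2), $Nu_-^k\le au_+^k$ and $au_-^k\le Nu_+^k$ for some $k$. Then, for all $n\ge2km$,
$$N(u_-u_+)^kx^n\le au_+^{2k}x^n\le au_-^{2k}y^n\le N(u_-u_+)^ky^n .$$

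## References

[BS] E. Becker and N. Schwartz, *Zum Darstellungssatz von Kadison–Dubois*, Arch. Math. 40 (1983), 421–428.

[BSS] S. Burgdorf, C. Scheiderer and M. Schweighofer, *Pure states, nonnegative polynomials and sums of squares*, Comment. Math. Helv. 87 (2012), 113–140; arXiv:0905.4161.

[DFLY] R. Duan, Y. Feng, X. Li and M. Ying, *Multiple-copy entanglement transformation and entanglement catalysis*, Phys. Rev. A 71 (2005), 042319.

[F1] T. Fritz, *Abstract Vergleichsstellensätze for preordered semifields and semirings I*, SIAM J. Appl. Algebra Geom. 7 (2023), 505–547; arXiv:2003.13835.

[F2] T. Fritz, *Abstract Vergleichsstellensätze for preordered semifields and semirings II*, arXiv:2112.05949.

[M] M. Marshall, *Positive Polynomials and Sums of Squares*, Math. Surveys Monogr. 146, Amer. Math. Soc., 2008.

[S] V. Strassen, *The asymptotic spectrum of tensors*, J. Reine Angew. Math. 384 (1988), 102–152.

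[Ve] F. Verhagen, *Classical and Quantum Information Measures Characterizing Convertibility: An Axiomatic Approach*, PhD thesis, National University of Singapore, 2026; arXiv:2610.16267.

[V1] P. Vrana, *A generalization of Strassen's spectral theorem*, arXiv:2003.14176.

[V2] P. Vrana, *Asymptotic completions of preordered semirings*, arXiv:2609.31021.
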